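\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}

\begin{document}
\title[Smoothing functions on surfaces]{Smoothing a Continuous Function on a Surface by a Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the continuous functions $f$ on a closed surface for which $f\circ h$ is $C^\infty$ for some homeomorphism $h$. The criterion bounds the set of topologically singular values and the number of components of the level sets, both on the surface and on the boundaries of small discs. The same quantities determine the best attainable finite order of smoothness up to an absolute factor. In particular, a function which can be made $C^m$ for every $m$ can be made $C^\infty$.
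\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Laczkovich and Preiss \cite{LP} and of Lebedev \cite{Leb} describes the continuous functions on an interval which become smooth after a change of variable. Let $K_f$ be the set of points near which $f$ is neither constant nor strictly monotone, and let $v_1,v_2,\dots$ be the oscillations of $f$ on the intervals complementary to $K_f$. Then $f\circ h$ is $C^m$ for some homeomorphism $h$ if and only if $f(K_f)$ has measure zero and $\sum v_i^{1/m}<\infty$. Moreover, $f\circ h$ can be made $C^\infty$ if and only if this holds for every $m$.

In this paper we solve the corresponding $C^\infty$ problem for functions on a closed surface (Theorem~\ref{main}). We first recall what was known.

In one variable, the first order problem was settled by Bruckner and Goffman \cite{BG}, and the book \cite{GNW} surveys the subject. Duda and Zaj\'\i\v{c}ek \cite{DZ} treated $C^2$ parametrizations of curves. In several variables there are necessary conditions. Sard's theorem and its quantitative form, due to Yomdin \cite{Yom,YC}, restrict the critical values and the level sets of a smooth function. On surfaces, the topological classification of functions with isolated singular points was studied by Prishlyak \cite{Pri} and Sharko \cite{Sha}, and Sharko and Soroka \cite{SS} characterized the functions on the plane which are topologically equivalent to a projection. However, the singular set of a smooth function need not be discrete, or even locally connected. To our knowledge, no necessary and sufficient condition for smoothing a general continuous function was known in any dimension above one.

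We now describe our condition. Let $Y$ be a closed topological manifold of dimension one or two, and let $f\colon Y\to\bbR$ be continuous. A point is \emph{regular} if $f$ is the last coordinate of some topological chart around it. The values of $f$ at the remaining points are its \emph{singular values}. They form a compact set.

\begin{definition}\label{tame}
Let $\alpha>0$. We say that $f$ is \emph{$\alpha$-tame on $Y$} if there are a constant $C$ and a compact set $E\subset\bbR$ containing the singular values such that, for $0<r<1$,
\begin{enumerate}
\item $E$ can be covered by at most $Cr^{-\alpha}$ intervals of length $r$,
\item $f^{-1}(t)$ has at most $Cr^{-\alpha}$ components whenever $\dist(t,E)\geq r$.
\end{enumerate}
\end{definition}

Throughout the paper, $M$ is a closed connected smooth surface, orientable or not. The \emph{index} $\sigma(f)$ of a continuous function $f\colon M\to\bbR$ is the infimum of those $\alpha>0$ for which
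\begin{enumerate}
\item[(G)] $f$ is $\alpha$-tame on $M$, and
\item[(L)] every point of $M$ has arbitrarily small neighbourhoods $D$, homeomorphic to a closed disc, such that the restriction of $f$ to $\partial D$ is $\alpha$-tame.
\end{enumerate}
Every function is $1$-tame, so $0\leq\sigma(f)\leq1$. The definition involves neither a metric nor a smooth structure on $M$. Hence $\sigma(f\circ h)=\sigma(f)$ for every homeomorphism $h$.

\begin{theorem}\label{main}
For a continuous function $f\colon M\to\bbR$, the following are equivalent.
\begin{enumerate}
\item There is a homeomorphism $h$ of $M$ such that $f\circ h$ is $C^\infty$.
\item For every $m$ there is a homeomorphism $h_m$ of $M$ such that $f\circ h_m$ is $C^m$.
\item $\sigma(f)=0$.
\end{enumerate}
\end{theorem}

A positive index measures how much smoothness can be attained.

\begin{theorem}\label{finite}
There is an absolute constant $c_0>0$ such that the following hold for every continuous $f\colon M\to\bbR$ and every integer $m\geq1$.
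\begin{enumerate}
\item If $f\circ h$ is $C^m$ for some homeomorphism $h$, then $\sigma(f)\leq 2/m$.
\item If $\sigma(f)<c_0/m$, then $f\circ h$ is $C^m$ for some homeomorphism $h$.
\end{enumerate}
\end{theorem}

The local condition (L) is new to dimension two. It cannot be replaced by any condition on the Reeb graph of $f$, that is, on the space of components of level sets with the function induced on it. Proposition~\ref{example} gives a function which has the same Reeb graph as the height function on the sphere and cannot even be made Lipschitz.

Necessity (Proposition~\ref{nec}) follows quickly from Yomdin's work. For sufficiency (Theorem~\ref{suff}) we follow the plan of the one variable proofs: each region where $f$ is regular receives enough room for its oscillation, and the new function is made flat where the regions meet. We divide almost all of the range of $f$ into intervals $J$ of regular values, whose lengths decrease very quickly. The preimage of each $J$ is a union of annuli, on which $f$ is turned into $|J|$ times a smooth step. The steps have a smooth sum provided the annuli over $J$ can be drawn on a grid whose mesh is much larger than $|J|$.

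In one variable, the intervals can simply be laid side by side. On a surface, we draw the annuli in successive rounds, using an untangling theorem of Matou\v{s}ek, Sedgwick, Tancer and Wagner \cite{MSTW} to keep the cost of each round polynomial. The main difficulty is to make the successive drawings converge to a homeomorphism. This requires auxiliary graphs whose faces are small both in $M$ and in the drawing. Condition (L) supplies such graphs, but it controls their crossings with the annuli only from some late round onwards. We remove the excess crossings in the intermediate rounds by taking shortcuts along level curves (Lemma~\ref{taut}).

Section~\ref{prelim} collects the quoted results and proves three lemmas about square grids. Section~\ref{onevar} compares tameness with the one variable criterion, and Section~\ref{local} contains the example. Necessity is proved in Section~\ref{necessity} and sufficiency in Section~\ref{sufficiency}.

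\begin{remark}
The results apply to compactly supported functions on $\bbR^2$. One regards them as functions on the sphere and composes $h$ with a rotation so that it fixes $\infty$. We do not obtain an exact criterion for a fixed finite $m$, and the proof does not cover higher dimensions.
\end{remark}

\section{Preliminaries}\label{prelim}

\subsection{Graphs and bands}

A \emph{graph} in a closed surface is a compact subset $\Pi$, possibly empty, which is homeomorphic to a finite graph and in which every point has degree at least two. Its \emph{vertices} are the points of degree at least three. Its \emph{edges} are the open arcs and circles which remain when the vertices are removed. Its \emph{faces} are the components of its complement. We use freely the standard consequences of the Schoenflies theorem: graphs can be made polygonal by a homeomorphism, have regular neighbourhoods, and can be put in general position.

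Cutting along $\Pi$ makes each face $W$ the interior of a compact surface $\widehat W$. A \emph{cross-cut} of $W$ is an arc in $\widehat W$ which meets $\partial\widehat W$ exactly in its endpoints. We require the endpoints to be two distinct points of $\Pi$ which are not vertices. A homeomorphism \emph{respects} $\Pi$ if it maps each vertex, edge and face onto itself. For instance, points can be slid along edges by such a homeomorphism, supported near the arcs they sweep out. A graph or arc \emph{crosses} a disjoint union of circles $L$ if it meets $L$ in finitely many points (possibly none), each of which is a point of degree two where it passes from one side of $L$ to the other.

Let $J$ be a compact interval containing no singular value of $f\colon M\to\bbR$. A \emph{band} over $J$ is a component of $f^{-1}(J)$. A \emph{rung} of a band is an arc in it which $f$ maps homeomorphically onto $J$. A proper topological submersion is a locally trivial bundle \cite{Sie}. Thus there are finitely many bands over $J$, and each band $A$ admits a homeomorphism
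\begin{equation}\label{product}
A\to(\bbR/\bbZ)\times J\qquad\text{with second coordinate } f.
\end{equation}
In these coordinates a rung is the graph of a continuous map $J\to\bbR/\bbZ$. By a piecewise linear adjustment on each circle, finitely many disjoint rungs can be made vertical.

\subsection{Three quoted results}

\begin{theorem}[Yomdin \cite{Yom}]\label{yomdin}
Let $g$ be a $C^m$ function on a closed smooth manifold of dimension $d$, and let $\alpha>d/m$. For $0<r<1$, the critical values of $g$ can be covered by $O(r^{-\alpha})$ intervals of length $r$.
\end{theorem}

\begin{theorem}[Matou\v{s}ek, Sedgwick, Tancer and Wagner {\cite[Theorem 1.2]{MSTW}}]\label{untangle}
Consider two systems of $a$ and $b$ properly embedded arcs in a compact surface, the arcs in each system being pairwise disjoint. There is a homeomorphism of the surface, fixing the boundary pointwise, which moves the second system so that it has $O((a+b)^4)$ crossings with the first. The implied constant is absolute.
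\end{theorem}

\begin{theorem}[Tutte \cite{Tut}, Floater \cite{Flo}]\label{tutte}
Let $R$ be a triangulated closed disc in which no interior edge has both endpoints on $\partial R$. Any homeomorphism of $\partial R$ onto the boundary of a convex polygon which is linear on edges extends to a homeomorphism of $R$ onto the polygon which is linear on triangles.
\end{theorem}

The hypothesis on edges always holds for a barycentric subdivision.

\subsection{Square grids}

Triangulate $M$, divide each triangle into three quadrilaterals, and declare each quadrilateral to be a unit square. This gives a surface $X$, homeomorphic to $M$, with a flat metric having cone points. Let $X_n$ be the subdivision of $X$ into squares of side $1/n$. The \emph{$n$-grid} is the union of their sides. Let $q$ be the largest number of squares at a vertex of any $X_n$. From now on, constants implied by $O(\cdot)$ in bounds for grids may depend on $X$, but exponents are absolute.

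\begin{lemma}\label{draw}
Let $\Pi$ be a graph contained in the $n$-grid. Let $\Pi'$ be a graph obtained from $\Pi$ by adding at most $N$ new edges, where $N\geq1$. Suppose that
\begin{enumerate}
\item the vertices of $\Pi'$ outside $\Pi$ have degree three,
\item no new edge ends at a vertex of $\Pi$, and at any other point of $\Pi$ at most one new edge arrives from each side.
\end{enumerate}
Then there are a multiple $n'=O((nN)^9)$ of $n$ and a homeomorphism $\varphi$ of $X$ respecting $\Pi$ such that $\varphi(\Pi')$ lies in the $n'$-grid. Moreover, $\varphi$ is the identity on each face of $\Pi$ whose closure is disjoint from the closures of the new edges.
\end{lemma}

\begin{proof}
Mark the vertices of $\Pi'$ outside $\Pi$, and one point on each new edge which is a circle. There are at most $N$ marked points. Put $n_1=(2N+1)n$, so that each face of $\Pi$ contains $N$ disjoint closed squares of $X_{n_1}$. Using homeomorphisms supported in the faces, move each marked point to the centre of its own such square. Arrange that $\Pi'$ meets this \emph{marked square} in two or three segments joining the centre to midpoints of sides. By sliding and perturbing, arrange also that the new edges are polygonal and avoid the vertices of $X_{n_1}$.

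Cut $X$ along $\Pi$. Remove the interiors of the marked squares and of tiny discs around the vertices of $X_{n_1}$. In the remaining surface, the edges of $X_{n_1}$ and the new edges give two systems of disjoint arcs, each with $O(n_1^2)$ members. Apply Theorem~\ref{untangle} in every component which contains a new edge, and extend by the identity. The closures of the new edges now meet the $n_1$-grid in at most $\ell=O(n_1^8)$ points, and they meet each unmarked square in disjoint chords.

Put $n'=6\ell n_1$. Slide these points along the sides of the squares to distinct vertices of $X_{n'}$ in the middle thirds of those sides. The points on marked squares are not moved. In an unmarked square, fix a corner. Each chord cuts off a boundary arc avoiding that corner, and these arcs are nested or disjoint. Suppose the arc of a chord contains the arcs of $d$ chords, itself included, so that $d\leq\ell$. Replace the chord by a path in the $n'$-grid which goes $d$ steps inwards from one endpoint, follows the concentric square at depth $d$ alongside the arc, and returns to the other endpoint. The resulting paths are disjoint. By the Schoenflies theorem, a homeomorphism of the square fixing its boundary carries the chords onto them.
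\end{proof}

\begin{lemma}\label{subdivide}
Let $\Pi$ be a graph in the $n$-grid, and choose some of its faces which are open discs. These faces can be divided into faces of diameter at most $2/n$ by successively adding $O(n^2)$ cross-cuts contained in the $3qn$-grid.
\end{lemma}

\begin{proof}
Around a vertex $v$ of $X_n$, the graph $\Pi$ cuts out at most $q$ sectors. If $v\notin\Pi$ there is just one, a full neighbourhood. Assign to the sectors at $v$ distinct numbers $\rho\in\{1,\dots,q\}/(3qn)$. In each sector lying in a chosen face, draw the curve which cuts a square of side $\rho$ off the corner at $v$ of each square of the sector. Add the parts of the $n$-grid in the chosen faces which lie outside these curves.

For a chosen face $W$, the added curves together with $\partial\widehat W$ form a plane graph of maximal degree three. Its bounded faces are truncated squares and small sectors, and they have diameter at most $2/n$. All its faces are bounded by simple closed curves, so it is $2$-connected. It therefore has an ear decomposition starting from $\partial\widehat W$. The ends of an ear have degree two before it is added. Ears arriving at an edge of $\Pi$ from opposite sides have different ends, by the choice of the numbers $\rho$. Thus the ears are successive cross-cuts.
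\end{proof}

We give $X$ a smooth structure as follows. Away from the vertices of $X_1$ we use the flat charts. At a vertex with cone angle $\Theta$ and polar coordinates $(\rho,\theta)$, we use the chart with polar coordinates $(\rho,2\pi\theta/\Theta)$. This smooth surface is diffeomorphic to $M$, since smooth structures on surfaces are unique \cite{Hat}.

Let $\mathcal A^m$ be the space of continuous functions on $X$ which are $C^m$ away from the vertices of $X_1$, are $C^m$ on each closed unit square, and have vanishing derivatives of orders $1,\dots,m$ at these vertices. It is a Banach space under the largest of the $C^m$ norms on the squares. If $g\in\mathcal A^m$, the derivatives of $g-g(v)$ of order $k\leq m$ are $o(\rho^{m-k})$ near a vertex $v$. The same holds in the chart at $v$, because the change of coordinates is homogeneous of degree one. Hence $\mathcal A^m\subset C^m(X)$.

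\begin{lemma}\label{flatten}
There is a homeomorphism $\omega_n$ of $X$, preserving every simplex of the barycentric subdivision of $X_n$, with the following property. If $u\colon X\to[0,1]$ is linear on these simplices, then $u\circ\omega_n\in\mathcal A^m$ for every $m$, and its norm is at most $C_mn^m$.
\end{lemma}

\begin{proof}
Identify a square of $X_n$ with $[-1,1]^2$. Put $\xi=\sin^2(\pi x/2)$, $\eta=\sin^2(\pi y/2)$ and
\[
a_0=\xi\eta,\qquad a_1=(\xi-\eta)^2,\qquad a_2=(1-\xi)(1-\eta).
\]
These functions are invariant under the symmetries of the square and under reflections in its sides, so they are smooth in all flat charts. Consider the triangle $0\leq y\leq x\leq1$, with vertices $v_0=(1,1)$, $v_1=(1,0)$ and $v_2=(0,0)$. On it, $a_\tau$ vanishes exactly on the side opposite $v_\tau$.

We claim that $\lambda_\tau=a_\tau/(a_0+a_1+a_2)$ defines an injective map of this triangle into the standard simplex. The pair $(a_0,a_2)$ determines $\xi\eta$ and $\xi+\eta$, and hence the point. Also $a_1=D(a_0,a_2)$, where $D(a,b)=1-2(a+b)+(a-b)^2$. Suppose the triple $(a_\tau)$ at one point is $s>1$ times the triple at another. Write $(a,b)$ for $(a_0,a_2)$ at the second point. Then $(a,b)\neq(0,0)$ and $s|a-b|\leq1$, so
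\[
D(sa,sb)-D(a,b)=(s-1)\big((s+1)(a-b)^2-2(a+b)\big)<0.
\]
This contradicts $D(sa,sb)=sD(a,b)\geq D(a,b)$, and the claim follows.

Let $\vartheta(s)=e^{-1/s}$ for $s>0$ and $\vartheta(0)=0$. Put $b_\tau=\vartheta(\lambda_\tau)/\sum_{\tau'}\vartheta(\lambda_{\tau'})$. Since $\vartheta$ is strictly increasing and $\sum\lambda_\tau=1$, the map $(\lambda_\tau)\mapsto(b_\tau)$ is injective. Let $\omega_n$ send a point to the point of the same triangle with barycentric coordinates $(b_\tau)$. This is a continuous injection of the triangle preserving its vertices and sides, hence a homeomorphism. The maps on the different triangles agree on common sides.

Now $u\circ\omega_n=\sum_\tau u(v_\tau)b_\tau$. The coefficient $u(v_\tau)$ is locally constant on $\{a_\tau>0\}$, and $b_\tau$ vanishes to infinite order on $\{a_\tau=0\}$. Thus $u\circ\omega_n$ is smooth in flat charts. Its derivatives vanish at the corners of the squares, where $a_1=a_2=0$. The bound follows by scaling.
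\end{proof}

\section{Consistency with the one variable case}\label{onevar}

On a circle, tameness for all exponents is the $C^\infty$ criterion recalled in the introduction. The singular values differ from $f(K_f)$ only by the countably many values taken on arcs of constancy.

\begin{proposition}
Let $f$ be continuous on a circle, with set of singular values $\Delta$. Let $v_i$ be its oscillations on the maximal arcs of regular points. Then $f$ is $\alpha$-tame for every $\alpha>0$ if and only if $|\Delta|=0$ and $\sum v_i^\alpha<\infty$ for every $\alpha>0$.
\end{proposition}

\begin{proof}
Suppose $f$ is $\alpha$-tame with $\alpha<1/2$, and let $E$ be as in Definition~\ref{tame}. Then $|\Delta|\leq|E|=0$. For small $r$, the $r^2$-neighbourhood of $E$ has measure less than $r$. The image of an arc with $v_i\geq r$ has its endpoints in $E$, so it contains a component of $\bbR\setminus E$ of length at least $2r^2$. There are $O(r^{-2\alpha})$ such components, each covered by $O(r^{-2\alpha})$ arcs. Hence $\#\{i:v_i\geq r\}=O(r^{-4\alpha})$. If this holds for every small $\alpha$, all the sums converge.

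Conversely, suppose $|\Delta|=0$ and $\sum v_i^\alpha<\infty$ with $\alpha<1$. There are $O(r^{-\alpha})$ arcs with $v_i>r$, which gives Definition~\ref{tame}(2) with $E=\Delta$. Removing these arcs leaves $O(r^{-\alpha})$ connected sets. Their images are intervals which cover $\Delta$ and have total length at most $\sum_{v_i\leq r}v_i=O(r^{1-\alpha})$. This gives Definition~\ref{tame}(1).
\end{proof}

\section{Importance of the local condition}\label{local}

\begin{proposition}\label{example}
There is a continuous function $f$ on the sphere, with connected level sets and at most three singular values, such that $f\circ h$ is not Lipschitz for any homeomorphism $h$.
\end{proposition}

Such a function satisfies (G) for every $\alpha>0$, and it has the Reeb graph of a height function.

\begin{proof}
Let $f_0$ be a height function on a round sphere. Choose coordinates $(x,y)\in[-1,1]^2$ on part of the sphere in which $f_0=y$. For $n\geq1$ let $R_n=[-1,1]\times[\frac1{n+1},\frac1n]$. Choose a homeomorphism $H_n$ of $R_n$, fixing $\partial R_n$, which bends the middle horizontal third of $R_n$ into a snake passing at least $n^2$ times across the strip $|x|\leq1/2$. Put $f=f_0\circ H_n^{-1}$ on $R_n$ and $f=f_0$ elsewhere.

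Since $|f-f_0|\leq1/n$ on $R_n$, the function $f$ is continuous. Its level sets are circles or points, and its singular values are among $0$ and the two extreme values. An arc which joins the bottom of $R_n$ to the top within the strip passes through the snake at least $n^2$ times. The variation of $f$ along it is therefore at least $n^2/(3n(n+1))\geq1/6$. Thus $f$ has infinite variation along every small arc joining $(0,0)$ to a point with $y>0$.

For any homeomorphism $h$ and small $y_0>0$, the image under $h$ of the shortest geodesic from $h^{-1}(0,0)$ to $h^{-1}(0,y_0)$ is such an arc. Hence $f\circ h$ is not Lipschitz.
\end{proof}

\section{Necessity of the criterion}\label{necessity}

\begin{proposition}\label{nec}
If $f\circ h$ is $C^m$ for some homeomorphism $h$ of $M$, then $\sigma(f)\leq2/m$.
\end{proposition}

\begin{proof}
We show that a $C^m$ function $g$ on a closed smooth manifold of dimension $d\leq2$ is $\alpha$-tame for every $\alpha>d/m$. Applying this to $f\circ h$ on $M$ and on small smooth circles proves the proposition.

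Let $E$ be the set of critical values of $g$. Theorem~\ref{yomdin} gives Definition~\ref{tame}(1). Suppose $\dist(t,E)\geq r$. Since $g$ is a trivial bundle over $[t-r/2,t+r/2]$, distinct components of $g^{-1}(t)$ lie in distinct components of the preimage of this interval. By Taylor's theorem, the manifold is covered by $O(r^{-d/m})$ coordinate cubes, on each of which $|g-P|\leq r/8$ for some polynomial $P$ of degree less than $m$.

In such a cube, the set $\{|P-t|\leq r/8\}$ contains $\{g=t\}$ and is contained in $\{|g-t|\leq r/4\}$. Each of its components therefore meets at most one component of $g^{-1}(t)$. The number of its components is bounded in terms of $m$, by the standard bound for semialgebraic sets \cite[Chapter 4]{YC}. Hence $g^{-1}(t)$ has $O(r^{-d/m})$ components.
\end{proof}

\section{Sufficiency of the criterion}\label{sufficiency}

\begin{theorem}\label{suff}
There is an absolute constant $c_0\in(0,1/2)$ with the following property. If $\sigma(f)<1/2$, there is a homeomorphism $\Psi\colon M\to X$ such that $f\circ\Psi^{-1}$ is $C^m$ for every $m$ with $m\sigma(f)<c_0$.
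\end{theorem}

The proof occupies the rest of the paper. Write $\sigma=\sigma(f)$ and fix numbers $1/2>\alpha_0>\alpha_1>\cdots$ tending to $\sigma$. Put
\[
r_i=2^{-K^i},
\]
where $K\geq4$ is an absolute constant to be chosen in Lemma~\ref{growth}. Give $M$ a metric in which every set of diameter at most one lies in an open disc.

\subsection{Arcs in tame circles}

Let $\beta>\sigma$. By (L) and compactness, there is a countable family of closed discs, containing arbitrarily small neighbourhoods of every point, such that $f$ is $\beta$-tame on their boundaries. We call the family $\cC$ of these boundaries a \emph{$\beta$-family}. A \emph{$\cC$-arc} is an arc which is a finite concatenation of subarcs of members of $\cC$.

\begin{lemma}\label{arcs}
Let $\cC$ be a $\beta$-family and $\Pi$ a graph in $M$.
\begin{enumerate}
\item Every neighbourhood of a cross-cut $\kappa$ of a face $W$ contains a cross-cut which is a $\cC$-arc and whose endpoints in $\partial\widehat W$ are as close as we wish to those of $\kappa$.
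\item Let $O$ be a dense open subset of $\Pi$ and let $\delta>0$. There is a graph $G$ whose faces have diameter less than $\delta$ and which is a finite union of $\cC$-arcs and of arcs contained in $O$. It can be chosen so that it avoids the vertices of $\Pi$, its $\cC$-arcs meet $\Pi$ only in vertices of $\Pi\cup G$, and $\Pi\cup G$ is a graph whose new vertices have degree three.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a thin open strip $U$ around a slight prolongation of $\kappa$. It meets $\Pi$ in two short open arcs $I_0$ and $I_1$, which cut $U$ into three parts. Cover $\kappa$ by finitely many discs of the family which meet $\kappa$ and lie in $U$, none contained in another. If two of these discs meet, then so do their boundaries. Hence the union of the boundaries is connected. It meets $I_0$ and $I_1$, since neither arc lies in a compact subset of $U$.

Take a shortest chain of successively intersecting boundary circles leading from $I_0$ to $I_1$, and follow each circle until it first meets the next. This gives a $\cC$-arc from $I_0$ to $I_1$. Some subarc joins $I_0$ to $I_1$ and meets them only in its endpoints. It lies in the middle part of $U$ and is the required cross-cut.

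(2) Choose finitely many triples of closed discs $D'\subset D\subset D''$, each in the interior of the next, such that $\partial D\in\cC$, $\diam D''<\delta$, and the discs $D'$ cover $M$. We treat the triples in turn. For each, we add to $G$ a simple closed curve which is essential in the annulus $\inte D''\setminus D'$. A face of $G$ which meets $D'$ then lies in $D''$.

If $\partial D$ misses the graph formed by $\Pi$ and the earlier curves, add $\partial D$. Otherwise choose an essential simple closed curve in the annulus which is crossed by this graph at least once. We may assume that each crossing lies in $O$ or on a $\cC$-arc added earlier. Break the curve at each crossing and move the two ends slightly apart along the edge. The pieces are now disjoint cross-cuts. Replace them by nearby disjoint $\cC$-arcs using (1), and rejoin their ends by short subarcs of the edges. Each new vertex is an end of one cross-cut, so it has degree three.
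\end{proof}

\subsection{Stages of the construction}

A stage records a set $B$ of values which remain to be treated, a graph which divides $f^{-1}(B)$ into small faces, and a drawing of this graph on a grid.

\begin{definition}\label{stage}
A \emph{stage of order $e\geq0$} consists of integers $j\geq2$ and $n\geq2^{e+3}$, a finite union $B$ of nondegenerate compact intervals, a compact set $E\subset\bbR$, a graph $\Pi\subset M$ and a homeomorphism $\psi\colon M\to X$. With $\alpha=\alpha_e$, $S=f^{-1}(B)$ and $L=f^{-1}(\partial B)$, we require the following for all $0<r\leq r_j$.
\begin{enumerate}
\item[(S1)] $E$ contains the singular values of $f$, it can be covered by at most $r^{-\alpha}$ intervals of length $r$, and $\dist(E,\partial B)\geq r_j/2$. If $\dist(t,E)\geq r$, then $f^{-1}(t)$ has at most $r^{-\alpha}$ components.
\item[(S2)] $L\subset\Pi$, and at each point of $L$ at most one edge of $\Pi$ enters $\inte S$. If $t\in\inte B\setminus E$, each point of $\Pi\cap f^{-1}(t)$ has a neighbourhood in $\Pi$ which is an open arc on which $f$ is injective. If also $\dist(t,E)\geq r$, there are at most $r^{-\alpha}$ such points.
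\item[(S3)] $\psi(\Pi)$ lies in the $n$-grid.
\item[(S4)] Each face $W\subset S$ of $\Pi$ has $\diam W\leq2^{-e}$. If $e\geq1$, then also $\diam\psi(W)\leq2^{-e}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{start}
There is a stage of order $0$ with $f(M)\subset\inte B$.
\end{lemma}

\begin{proof}
Take a $\beta$-family with $\sigma<\beta<\alpha_0$. Let $\Pi$ be the graph given by Lemma~\ref{arcs}(2), applied to the empty graph with $\delta=1$. It is a finite union of subarcs of circles in $\cC$. Let $E$ be the union of the sets from Definition~\ref{tame} for $M$ and for these circles, together with the values of $f$ at the ends of the subarcs and at the vertices. Let $B$ be a large interval. Since $\beta<\alpha_0$, conditions (S1) and (S2) hold when $j$ is large. Lemma~\ref{draw} provides $\psi$ and $n$.
\end{proof}

In the next three subsections we fix a stage of order $e$, write $\alpha=\alpha_e$, and construct a stage of order $e+1$.

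\subsection{Choosing the levels}

Fix $\beta$ with $\sigma<\beta<\alpha_{e+1}$ and a $\beta$-family $\cC$. Let $Y_1=M$, and let $Y_2,Y_3,\dots$ be the circles in $\cC$. Let $E^l$ and $C_l$ be the set and the constant from Definition~\ref{tame} for $f$ on $Y_l$, with exponent $\beta$. Choose nondecreasing integers $k(i)\geq0$, for $i>j$, which tend to infinity so slowly that
\[
\sum_{l\leq k(i)}C_lr_i^{-\beta}\leq r_i^{-\alpha}.
\]
Put $E_j=E$ and $E_i=E\cup\bigcup_{l\leq k(i)}E^l$ for $i>j$. Then $E_i$ is covered by at most $2r_i^{-\alpha}$ intervals of length $r_i$.

Put $B_j=B$. For $i>j$, let $B_i$ be the union of those components of the closed $r_i$-neighbourhood of $E_i$ which meet $E_{i-1}\cap B_{i-1}$. The set $B_i$ has at most $2r_i^{-\alpha}$ components, and
\begin{equation}\label{Bsize}
|B_i|\leq6r_i^{1/2}\leq r_{i-1}/4,\qquad\dist(E_i,\partial B_i)\geq r_i.
\end{equation}
Since $\dist(E_{i-1},\partial B_{i-1})\geq r_{i-1}/2$, it follows that
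\begin{equation}\label{Bnest}
B_i\subset B_{i-1},\qquad\dist(B_i,\partial B_{i-1})\geq r_{i-1}/4,\qquad
\overline{B_{i-1}\setminus B_i}\cap E_{i-1}=\emptyset.
\end{equation}
We also note that, for any fixed $t\in\bbR$,
\begin{equation}\label{far}
\dist(t,\partial B_i)\geq r_i/2\qquad\text{for all large }i.
\end{equation}
Indeed, if $t\in B_{i+1}$, then $t$ is within $r_i/4$ of $E_i$. If $t\notin B_{i-1}$, then \eqref{Bnest} applies. One of these holds for all large $i$.

Put
\[
S_i=f^{-1}(B_i),\qquad L_i=f^{-1}(\partial B_i),\qquad N_i=4r_i^{-2\alpha}.
\]
For $i>j$, (S1) shows that $L_i$ is a union of at most $N_i$ disjoint circles. By \eqref{Bnest}, $L_i$ has a neighbourhood which meets no other $L_{i'}$ and misses $S_{i+1}$. By (S2), the graph $\Pi$ crosses $L_i$ in at most $N_i$ points. Finally, the choice of $k(i)$ and \eqref{far} give
\begin{equation}\label{eventually}
\text{each $\cC$-arc crosses $L_i$ in at most $N_i$ points, for all large $i$.}
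\end{equation}

\subsection{Cross-cuts with few crossings}

The threshold in \eqref{eventually} depends on the arc, and we have no bound for it. The next lemma gives cross-cuts which are controlled for every $i>j$. Call a graph \emph{admissible} if it contains $\Pi$ and crosses $L_i$ for every $i>j$.

\begin{lemma}\label{taut}
Let $W\subset S$ be a face of an admissible graph $\Gamma$.
\begin{enumerate}
\item If $\widehat W$ has at least two boundary circles, there is a cross-cut $\kappa$ joining two of them which crosses each $L_i$, $i>j$, in at most $N_i$ points.
\item Suppose $W$ is a disc and $\kappa_0$ is a cross-cut of $W$. There is a cross-cut $\kappa$, with endpoints as close as we wish to those of $\kappa_0$, which has the following property for each $i>j$. Either $\kappa$ crosses $L_i$ in at most $N_i$ points, or it crosses each component of $L_i\cap W$ at most once.
\end{enumerate}
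In both cases $\Gamma\cup\kappa$ is admissible.
\end{lemma}

\begin{proof}
In case (1), let $\kappa_0$ be any cross-cut joining two different boundary circles. The points of $\Gamma\cap\bigcup_{i>j}L_i$ are isolated in that set, so a dense open subset of $\Gamma$ misses all these $L_i$. Move the endpoints of $\kappa_0$ slightly into this open set. By Lemma~\ref{arcs}(1), we can replace $\kappa_0$ by a $\cC$-arc $\kappa_1$ whose endpoints remain there. Choose $i_1>j$ so that $\kappa_1$ crosses $L_i$ in at most $N_i$ points for all $i>i_1$.

The components of $L_i\cap W$, for $j<i\leq i_1$, are finitely many disjoint circles and arcs. We call the arcs \emph{chords}. Surround these components by disjoint closed regular neighbourhoods in $\widehat W$, called \emph{strips}. Take the strips so thin that they miss $S_{i_1+1}$, the vertices of $\Gamma$ and the endpoints of $\kappa_1$, and meet $\bigcup_{i>j}L_i$ only in their cores.

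We can now shorten $\kappa_1$. Follow it until it first reaches a strip, and then jump to its last point in that strip. Make the jump along an arc in the strip which avoids $\partial\widehat W$ and crosses the core at most once. Continue in the same way from there. No strip is used twice, so after finitely many jumps we obtain an embedded arc $\kappa$ with the same endpoints. It crosses each core at most once. For $i>i_1$, it agrees with $\kappa_1$ near each of its points on $L_i$. This proves (2).

For (1), suppose first that some chord joins two different boundary circles. A parallel arc in its strip meets no $L_i$ with $i>j$, and we take this arc as $\kappa$. Otherwise, enlarge each boundary circle by the strips of the chords which end on it. The enlarged circles are disjoint compact sets. Some subarc of $\kappa_1$ joins two of them and is otherwise disjoint from all of them. Shorten this subarc as above. If one of its ends lies on the strip of a chord, prolong it to $\partial\widehat W$ inside that strip without meeting the chord. For $j<i\leq i_1$, the resulting cross-cut meets only circles of $L_i$ contained in $W$, each at most once. There are at most $N_i$ of these. For $i>i_1$, the bound for $\kappa_1$ applies.
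\end{proof}

\subsection{The next stage}

We shall enlarge $\Pi$ several times. To \emph{draw} an enlargement means to apply Lemma~\ref{draw} to the images under $\psi$ of the current graph and the enlarged graph, and then to replace $\psi$ by $\varphi\circ\psi$ and $n$ by $n'$.

\begin{proposition}\label{next}
There is a stage $(j',n',B',E',\Pi',\psi')$ of order $e+1$, with $j'>j$ and $B'=B_{j'}$, such that
\begin{enumerate}
\item $\psi^{-1}\circ\psi'$ respects $\Pi$ and is the identity on each face whose closure misses $S$,
\item $\Pi'$ contains $\Pi\setminus\inte S_{j'}$ and $L_{j+1}\cup\dots\cup L_{j'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: making the faces discs.} By (S4), the faces of $\Pi$ in $S$ are planar. By (S3), they have $O(n^2)$ boundary circles in total. A cross-cut joining two boundary circles reduces this number by one. We may therefore apply Lemma~\ref{taut}(1) a total of $a=O(n^2)$ times so that all faces in $S$ become discs. The enlarged graph crosses $L_i$ in at most $(1+a)N_i$ points, for every $i>j$. Draw it.

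\textbf{Step 2: making the faces small in $X$.} Apply Lemma~\ref{subdivide} to the images of the faces in $S$. It gives successive cross-cuts $\kappa_1^*,\dots,\kappa_b^*$ in $X$, where $b=O(n^2)$ for the current value of $n$. We realize them in $M$ one at a time. At the $s$th step, apply Lemma~\ref{taut}(2) to $\psi^{-1}(\kappa_s^*)$, and add the resulting cross-cut $\kappa_s$ to the graph. Its face is a disc, and its endpoints are close to those of $\psi^{-1}(\kappa_s^*)$. By sliding the endpoints and using the Schoenflies theorem, we can change $\psi$ by a homeomorphism respecting the previous graph so that $\psi(\kappa_s)=\kappa_s^*$.

Let $\Gamma$ be the final graph. Since $n\geq2^{e+3}$, its faces $W\subset S$ satisfy
\begin{equation}\label{small}
\diam\psi(W)\leq2^{-e-2}.
\end{equation}
Replace $n$ by $3qn$, so that $\psi(\Gamma)$ lies in the $n$-grid.

We count the crossings of $\Gamma$ with $L_i$, for a fixed $i>j$. Let $y$ be the largest number of components of $L_i\cap W$, over all faces $W$ of the current graph. At the start of Step 2 we have $y\leq(2+a)N_i$. A cross-cut with at most $N_i$ crossings increases $y$ by at most $N_i$. A cross-cut of a disc which crosses each component at most once does not increase $y$, because a component which it crosses leaves one piece on each side. Hence $y\leq(2+a+b)N_i$ throughout, and each $\kappa_s$ has at most this many crossings. Consequently
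\begin{equation}\label{count}
\#(\Gamma\cap L_i)\leq(2+a+b)^2N_i\qquad\text{for every }i>j.
\end{equation}

\textbf{Step 3: choosing a fine graph in $M$.} Choose $0<\delta<2^{-e-1}$ smaller than the distance between any two disjoint closed faces of $\Gamma$. Let $O$ be the set of points on edges of $\Gamma$ which have a neighbourhood in $\Gamma$ that misses some $S_i$ or on which $f$ is constant. This set is open in $\Gamma$, and it is dense because $|B_i|\to0$.

Apply Lemma~\ref{arcs}(2) to $\Gamma$, $O$ and $\delta$. The resulting graph $G$ is a finite union of arcs of three kinds: subarcs of $Y_2,\dots,Y_k$ for some $k$, arcs on which $f$ is constant, and arcs missing some $S_i$. Let $F$ be the finite set of values of $f$ at the ends of these arcs and at the vertices of $\Gamma\cup G$. Put
\[
E'=F\cup E^1\cup\dots\cup E^k.
\]
Using \eqref{far} and $\beta<\alpha_{e+1}$, choose $j'>j$ so large that
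\begin{itemize}
\item $k(j')\geq k$ and $\dist(F,\partial B_{j'})\geq r_{j'}/2$,
\item the arcs of the third kind miss $S_{j'}$,
\item $\#F+\sum_{l\leq k}C_lr^{-\beta}\leq r^{-\alpha_{e+1}}$ for all $0<r\leq r_{j'}$,
\item $\Gamma\cup G$ has at most $N_{j'}$ edges.
\end{itemize}
Then $G$ crosses $L_{j'}$ in at most $N_{j'}$ points, none of which lies on $\Gamma$.

\textbf{Step 4: drawing.} For $i=j+1,\dots,j'$ in turn, add $L_i$ to the current graph and draw it. The hypotheses of Lemma~\ref{draw} hold because $\Gamma$ is admissible and the $L_i$ are disjoint. By \eqref{count}, the number of new edges is at most $2(2+a+b)^2N_i$. Next add $G\cap S_{j'}$, which contributes at most $2N_{j'}$ new edges, and draw it. This determines $\psi'$ and $n'\geq2^{e+4}$. Finally, delete from the graph all points of $\inte S_{j'}$ which do not belong to $G$, and call the result $\Pi'$.

Each change of $\psi$ respects the graph present at that time. Until the final deletion this graph contains $\Pi$, and all additions lie in $S$. This gives (1), and (2) is immediate. Condition (S3) holds by construction. We have $\Pi'\cap S_{j'}=L_{j'}\cup(G\cap S_{j'})$, so (S1) and (S2) follow from the choice of $E'$ and $j'$.

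To check (S4), let $W\subset S_{j'}$ be a face of $\Pi'$. It lies in a face of $G$, so $\diam W<\delta$. Any two closed faces of $\Gamma$ which meet $W$ must therefore intersect. These faces lie in $S$, and their images have not changed since Step 2. By \eqref{small}, $\diam\psi'(W)\leq2^{-e-1}$.
\end{proof}

\subsection{Passing to the limit}

Starting from Lemma~\ref{start} and iterating Proposition~\ref{next}, we obtain stages of all orders, with data $j_e$, $\Pi_e$ and $\psi_e$. For $j_e<i\leq j_{e+1}$, let $B_i$, $S_i$, $L_i$ and $N_i$ be the objects defined during the passage from order $e$ to order $e+1$. Those defined during that passage for larger $i$ are discarded. Let $B_{j_0}$ be the initial interval. Let $n_i$ be the value of $n$ immediately after $L_i$ is drawn. Later changes respect the graph then present, so
\begin{equation}\label{ongrid}
\psi_{e+1}(\Pi_e\cup L_{j_e+1}\cup\dots\cup L_i)\ \text{ lies in the $n_i$-grid}\qquad(j_e<i\leq j_{e+1}).
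\end{equation}

\begin{lemma}\label{growth}
The absolute constant $K$ can be chosen so that
\[
\limsup_{i\to\infty}\frac{\log n_i}{\log(1/r_i)}\leq4K\sigma.
\]
\end{lemma}

\begin{proof}
Between the drawing of $L_{i-1}$ and that of $L_i$, we perform at most three other operations. These are the drawing of a graph $G\cap S_{i-1}$ with at most $2N_{i-1}$ new edges, followed by Steps 1 and 2. Each changes $n$ polynomially. When $L_i$ is drawn, the numbers $a$ and $b$ in \eqref{count} are bounded by a constant times the square of the current value of $n$. Thus
\[
n_i\leq C(n_{i-1}N_{i-1}N_i)^p
\]
for large $i$, where $p\geq2$ is an absolute integer which does not depend on $K$. Take $K=2p$, and put $\tau_i=\log n_i/\log(1/r_i)$. We have $\log(1/r_i)=K\log(1/r_{i-1})$ and $\log N_i=(2\sigma+o(1))\log(1/r_i)$. Hence $\tau_i\leq\tau_{i-1}/2+4p\sigma+o(1)$, which gives $\limsup\tau_i\leq8p\sigma$.
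\end{proof}

\begin{lemma}\label{limit}
The maps $\psi_e$ converge uniformly to a homeomorphism $\psi\colon M\to X$.
\end{lemma}

\begin{proof}
Let $e\geq2$, and let $W$ be a face of $\Pi_e$ whose closure meets $S_{j_e}$. If $W\subset S_{j_e}$, then (S4) applies to it. Otherwise, Proposition~\ref{next}(2) shows that $W$ lies in a face of $\Pi_{e-1}$ contained in $S_{j_{e-1}}$, and this face has the same image under $\psi_e$ as under $\psi_{e-1}$. In both cases $W$ and $\psi_e(W)$ have diameter at most $2^{1-e}$.

By Proposition~\ref{next}(1), the uniform distance between $\psi_e$ and $\psi_{e+1}$ is at most $2^{1-e}$, and the same holds for their inverses. Both sequences therefore converge uniformly, and the limits are inverse to each other.
\end{proof}

A \emph{window of generation $i$} is a component of $\overline{B_{i-1}\setminus B_i}$. The windows have disjoint interiors and cover almost all of $B_{j_0}$. By \eqref{Bnest}, they contain no singular values.

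Let $J$ be a window of generation $i$, where $j_e<i\leq j_{e+1}$, and let $A$ be a band over $J$. By (S2) and \eqref{Bnest}, the closures of the components of $\Pi_e\cap\inte A$ are finitely many disjoint rungs. If there are at least two, they cut $A$ into closed discs, which we call the \emph{pieces} of $A$. Otherwise we regard $A$ as a single piece. In either case, each piece lies in the closure of a face of $\Pi_e$ contained in $S_{j_e}$.

The boundary circles and these rungs belong to every later graph, by Proposition~\ref{next}(2). So they, and the pieces, have the same images under $\psi$ as under $\psi_{e+1}$. By \eqref{ongrid}, $\psi(A)$ is a union of squares of $X_{n_i}$, and the images of the rungs lie in the $n_i$-grid. By (S4),
\begin{equation}\label{pieces}
\diam\psi(R)\leq2^{-e}\qquad\text{for every piece $R$ of $A$, if $e\geq1$.}
\end{equation}
It remains to straighten $f$ inside the bands.

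\begin{proposition}\label{steps}
There are a homeomorphism $\Psi\colon M\to X$ and, for each window $J=[t_0,t_1]$ of generation $i$, a function $u_J$ which belongs to every $\mathcal A^m$ and has norm at most $C_m(3n_i)^m$ there, such that
\begin{equation}\label{clamp}
\min\{\max\{f-t_0,0\},\,t_1-t_0\}=|J|\,u_J\circ\Psi\qquad\text{on }M.
\end{equation}
\end{proposition}

\begin{proof}
Put $\nu=3n_i$ and triangulate $X$ by the barycentric subdivision of $X_\nu$. Let $A$ be a band over $J$. By \eqref{product}, there is a homeomorphism $\Xi\colon A\to(\bbR/\bbZ)\times[0,1]$ with second coordinate $(f-t_0)/|J|$ which maps the rungs above to vertical segments $\{s_l\}\times[0,1]$.

Suppose $A$ has at least two of these rungs. Map the image under $\psi$ of each rung onto the corresponding vertical segment, linearly on edges. Extend this to the boundary of the image of each piece, sending the part of $\psi(f^{-1}(t_0))$ to the bottom and the part of $\psi(f^{-1}(t_1))$ to the top of the corresponding rectangle. Theorem~\ref{tutte}, applied to each piece, gives a homeomorphism
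\[
\Xi'\colon\psi(A)\to(\bbR/\bbZ)\times[0,1]
\]
which is linear on triangles. If $A$ has fewer than two rungs, we construct $\Xi'$ in the same way from any two disjoint arcs of the $\nu$-grid crossing $\psi(A)$. Two such arcs run along any shortest chain of adjacent squares of $X_{n_i}$ which connects the two boundary circles inside $\psi(A)$.

Define $u\colon X\to[0,1]$ to be the second coordinate of $\Xi'$ on each $\psi(A)$, to be $0$ on $\psi(\{f\leq t_0\})$, and to be $1$ on $\psi(\{f\geq t_1\})$. This function is continuous and linear on simplices. Put $u_J=u\circ\omega_\nu$. Lemma~\ref{flatten} gives the required bounds. Since $\omega_\nu$ preserves simplices, $u_J$ equals $0$ and $1$ on the same two sets. Also $\Xi^*=\Xi'\circ\omega_\nu$ is a homeomorphism of $\psi(A)$ onto the standard annulus with second coordinate $u_J$.

The homeomorphism $\Xi^*\circ\psi\circ\Xi^{-1}$ preserves each boundary circle of the standard annulus. Its restrictions to these circles lift to maps $h_0,h_1\colon\bbR\to\bbR$ which are both increasing or both decreasing. If $A$ has at least two rungs, they are increasing, and we choose them to fix the lifts of the points $s_l$. Put
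\[
\chi(s,t)=\big((1-t)h_0(s)+th_1(s),\,t\big),\qquad\Psi=(\Xi^*)^{-1}\circ\chi\circ\Xi\quad\text{on }A.
\]
Then $\Psi$ is a homeomorphism of $A$ onto $\psi(A)$. It agrees with $\psi$ on $\partial A$, maps each piece $R$ onto $\psi(R)$, and satisfies $u_J\circ\Psi=(f-t_0)/|J|$ on $A$.

Do this for all bands over all windows, and put $\Psi=\psi$ elsewhere. The map $\Psi$ is a bijection and satisfies \eqref{clamp}. There are finitely many bands in each generation. By \eqref{pieces}, $\Psi$ is the uniform limit of the continuous maps obtained by modifying $\psi$ in finitely many generations. Hence $\Psi$ is continuous, and so it is a homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suff}]
The windows cover almost all of $B_{j_0}\supset f(M)$. Summing \eqref{clamp} over all windows therefore gives
\begin{equation}\label{series}
f\circ\Psi^{-1}=\min B_{j_0}+\sum_J|J|\,u_J.
\end{equation}
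For large $i$, \eqref{Bsize} shows that the windows of generation $i$ have total length at most $|B_{i-1}|\leq6r_i^{1/(2K)}$. By Proposition~\ref{steps} and Lemma~\ref{growth}, the norms in $\mathcal A^m$ of the corresponding terms of \eqref{series} have sum at most
\[
6C_m(3n_i)^mr_i^{1/(2K)}\leq r_i^{\,1/(2K)-4Km\sigma-o(1)}.
\]
Put $c_0=1/(8K^2)$. If $m\sigma<c_0$, the series converges absolutely in $\mathcal A^m$, and so $f\circ\Psi^{-1}\in C^m(X)$. The homeomorphism $\Psi$ does not depend on $m$.
\end{proof}

Composing $\Psi^{-1}$ with a diffeomorphism $M\to X$ gives Theorem~\ref{finite}(2) and the implication (3)$\Rightarrow$(1) of Theorem~\ref{main}. Proposition~\ref{nec} gives Theorem~\ref{finite}(1) and the implication (2)$\Rightarrow$(3). The implication (1)$\Rightarrow$(2) is trivial, so both theorems are proved.

\end{document}
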